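# Chemical distance throughout the uniqueness phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorski and Procaccia proved the Antal–Pisztora bound on the chemical distance for all $p>p_c$ on transitive graphs of polynomial growth, and for $p$ close to $1$ on Cayley graphs of finitely presented groups. We prove a stronger form of the bound for all $p>p_u$ on every transitive graph whose finite minimal cutsets are coarsely connected, with no assumption on growth. In particular, it holds for all $p>p_c$ on every Cayley graph of a finitely presented amenable group. We also construct an amenable Cayley graph on which it fails for every $p\in(p_c,1)$.

## 1. Introduction

Throughout, $G=(V,E)$ is an infinite, connected, locally finite, vertex-transitive graph with graph distance $d$. For $\omega\subset E$, the *chemical distance* $d_\omega$ is the graph distance in $(V,\omega)$. We write $\mathbb P_p$ for Bernoulli bond percolation, $p_c$ for its critical point, and $p_u$ for the threshold for uniqueness of the infinite cluster. If $G$ is amenable, then $p_u=p_c$ by the Burton–Keane argument [LP].

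We study the estimate
$$\mathbb P_p\big(Kt\le d_\omega(x,y)<\infty\big)\le e^{-ct}\qquad\text{for all }x\ne y\text{ and }t\ge d(x,y).\tag{AP}$$

### Previous results

Antal and Pisztora [AP] proved the original estimate of this kind on $\mathbb Z^d$, for all $p>p_c$. Gorski and Procaccia [GP] proved (AP) in two settings:

* for all $p>p_c$ when $G$ has polynomial growth, using the local uniqueness theorem of Contreras, Martineau and Tassion [CMT];
* for $p$ sufficiently close to $1$ when $G$ is *coarsely simply connected*, meaning that every cycle is a mod 2 sum of cycles of bounded diameter. This includes Cayley graphs of finitely presented groups.

On nonamenable graphs, Hutchcroft [H] compared the two distances for $p$ below the threshold $p_{2\to2}\le p_u$. I know of no earlier result covering the whole uniqueness phase for a general class of graphs of superpolynomial growth, apart from planar graphs, where duality is available.

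Gorski and Procaccia ask whether their second result can be pushed down to $p_u$ beyond polynomial growth. They name two obstacles: quantitative uniqueness bounds are missing, and the degrees of coarse-grained graphs blow up with the scale. They also ask whether (AP) can fail near $p=1$ on a transitive graph with $p_u<1$, and whether it characterises coarse simple connectedness. We answer these three questions.

### New results

Write $\partial U$ for the set of edges with exactly one endpoint in $U$. A set is *$k$-connected* if any two of its points are joined by a sequence in the set with steps of length at most $k$. Our geometric hypothesis is the cutset condition studied in [BB, T1].

> **(C)** There is $\kappa<\infty$ such that, whenever $U$ and $V\setminus U$ are both connected and $\partial U$ is finite, the set of vertices of $U$ incident to $\partial U$ is $\kappa$-connected.

Condition (C) holds for all coarsely simply connected graphs, and for all Cartesian products of two infinite transitive graphs (Lemma 4).

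**Theorem 1.** *Suppose that $G$ satisfies (C), and let $p_u<p_0\le1$. There is $K=K(G,p_0)<\infty$ with the following property. Let $\omega$ contain each edge $e$ independently with an arbitrary probability $p_e\in[p_0,1]$. Let $A$ be a nonempty finite connected set of vertices, and let $t\ge|A|$. Then, with probability at least $1-e^{-t}$, there is a connected set $\Lambda\supset A$ with $|\Lambda|\le Kt$ such that any two vertices of $A$ that are connected in $\omega$ are connected by an open path inside $\Lambda$.*

**Corollary 2.** *Under the same hypotheses, there is $K<\infty$ such that for all $p\in[p_0,1]$, all $x\neq y$ and all $t\ge d(x,y)$,*
$$\mathbb P_p\big(Kt\le d_\omega(x,y)<\infty\big)\le e^{-t},\qquad 
\mathbb P_p\big(d_\omega(x,y)\ge Kt\,\big|\,x\leftrightarrow y\big)\le \frac{e^{-t}}{\mathbb P_{p_0}(x\leftrightarrow\infty)^{2}}.$$

*Proof.* Apply Theorem 1 to a geodesic $A$ from $x$ to $y$, with $2t$ in place of $t$. The conditional bound follows from uniqueness and the Harris inequality. ∎

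Transitive graphs of polynomial growth are amenable and coarsely simply connected, so Corollary 2 contains the main theorem of [GP]. Our proof relies on no result of [GP] or [CMT]. The corollary also covers:

* all $p>p_c$ for finitely presented amenable groups, such as $BS(1,2)$ and all polycyclic groups;
* all $p>p_u$ for arbitrary finitely presented groups;
* all $p>p_u$ for products, which need not be coarsely simply connected.

The range of $p$ cannot be enlarged in general. On $\mathbb Z^2$ at $p=p_u=1/2$, standard RSW estimates give a polynomial lower bound on the tail. Nor can the geometric hypothesis be dropped.

**Theorem 3.** *Let $f:\mathbb N\to(0,\infty)$ tend to $0$. There is an amenable Cayley graph with $p_u=p_c<1$ such that, for every $p\in(p_c,1)$, some adjacent vertices $x,y$ satisfy*
$$\limsup_{n\to\infty}\frac{\mathbb P_p(n\le d_\omega(x,y)<\infty)}{f(n)}=\infty.$$

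Timár [T2, Question 2.7] conjectured that, in supercritical percolation on a transitive graph, neighbours conditioned to be connected have finite expected chemical distance. Corollary 2 confirms this for $p>p_u$ under (C). Theorem 3 with $f(n)=1/n$ gives a graph on which it fails for every $p\in(p_c,1)$.

### Method

We build $\omega$ from a percolation at $q\in(p_u,p_0)$ and two sprinklings. After the first sprinkling, the large $q$-clusters along any connected set fall into very few groups (Section 4). This step uses uniqueness only qualitatively: the radius needed for the connections is uncontrolled, but it never enters a union bound.

We then grow a set from $A$ (Section 5). Wherever two components containing large clusters come close at its boundary, the second sprinkling gives a fresh chance to merge them. A long exploration has many such chances but room for few mergers, so it is exponentially unlikely. Long open paths that avoid the large clusters are pointed out to the exploration by marks, which are rare enough to be handled by a union bound.

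The main external input is the supercritical sharpness theorem of Diskin, Easo, Radhakrishnan, Sudakov and Tassion [DERST]. Merging large clusters by sprinkling is in the spirit of [BT, CMT]. Rerouting paths along a coarsely connected boundary is in the spirit of [AP, GP].

## 2. Preliminaries

Let $\Delta$ be the degree of $G$. Write $B_n(v)$ and $B_n(S)$ for closed $n$-neighbourhoods, and $b(n)=|B_n(v)|$. Thus $b(m+n)\le b(m)b(n)$. Let $E(S)$ be the set of edges with both endpoints in $S$.

By traversing a spanning tree, a $k$-connected set of $n$ points containing $o$ is the range of a sequence of $2n-1$ points that starts at $o$ and has steps of length at most $k$. We call this sequence a *tour*. Hence
$$\#\{k\text{-connected sets of size }n\text{ containing }o\}\le b(k)^{2n}.\tag{1}$$

**Lemma 4.** *Coarsely simply connected graphs satisfy (C). So do Cartesian products $G_1\square G_2$ of two infinite transitive graphs.*

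*Proof.* In both cases there is $\kappa$ such that, for every finite edge set $\Pi$, every cycle is a mod 2 sum of cycles of diameter at most $\kappa$ and cycles disjoint from $\Pi$. For products, adding squares turns a cycle into the sum of closed walks in $G_1\times\{y\}$ and $\{x\}\times G_2$. Further squares move $x$ and $y$ as far away as we like.

Now use the parity argument of [T1]. Let $U$ be as in (C). Suppose that the vertices of $U$ incident to $\partial U$ split into nonempty sets $I_1,I_2$ at distance greater than $\kappa$. Let $\Pi$ consist of the edges of $\partial U$ incident to $I_1$.

A cycle of diameter at most $\kappa$ that meets $\Pi$ avoids $I_2$. It therefore meets $\Pi$ exactly where it meets $\partial U$, in an even number of edges. So every cycle meets $\Pi$ evenly. But an edge of $\Pi$ and an edge of $\partial U\setminus\Pi$ can be completed to a cycle by paths in $U$ and in $V\setminus U$. This cycle meets $\Pi$ once, a contradiction. ∎

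For the rest of this section assume only that $p_u<1$. Put
$$\Phi(n)=\min\{|\partial S|:n\le|S|<\infty\},\qquad \rho(n)=\min\{k\ge1:b(k)\ge n\}.$$
Let $\mathcal C_S$ be the union of the clusters meeting $S$. We use four known results.

**Supercritical sharpness** [DERST, Theorem 2]. For every $q>p_c$ there is $c_0>0$ such that, for all finite $S\subset V$ and $n\geq 1$,
$$\mathbb P_q\big(|\mathcal C_S|<\infty,\ \Phi(|\mathcal C_S|)\ge n\big)\le e^{-c_0n}.\tag{2}$$
(The cited theorem is slightly stronger: it has the size of a smallest cutset from $\mathcal C_S$ to infinity in place of $\Phi(|\mathcal C_S|)$.) In particular,
$$\mathbb P_q(S\not\leftrightarrow\infty)\le e^{-c_0\Phi(|S|)}.\tag{3}$$

**Growth** (Gromov, Trofimov; see [W, Theorem 5.11]). Either $b(n)\asymp n^D$ for an integer $D$, or $b(n)/n^D\to\infty$ for every $D$. Linear growth forces $p_c=1$, so here $b(n)\ge cn^2$.

**Isoperimetry** (Coulhon–Saloff-Coste; see [LP, Lemma 10.46]). Every finite $S$ satisfies $|\partial S|\ge c|S|/\rho(2|S|)$. The reference treats unimodular graphs. Nonunimodular transitive graphs are nonamenable, so for them the inequality is immediate.

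Placing disjoint balls along a geodesic gives $\rho(jn)\le3j\rho(n)$. Hence $\rho(2|S|)\le6(|S|/n)\rho(2n)$ when $|S|\ge n$, and so
$$\Phi(n)\ge \frac{c_1n}{\rho(2n)}\ge c_2\sqrt n.\tag{4}$$

**Uniqueness** (Häggström–Peres, Schonmann; see [LP, Chapter 7]). For every $q>p_u$ there is almost surely exactly one infinite cluster.

We will also use that $G$ is one-ended:
$$\text{if }\partial U\text{ is finite, then }U\text{ or }V\setminus U\text{ is finite.}\tag{5}$$
Indeed, otherwise take $q\in(p_u,1)$. By (3), the infinite cluster almost surely has infinitely many vertices on each side. Closing $\partial U$ then gives two infinite clusters with positive probability.

## 3. Choice of scales

In Sections 3–6, assume the hypotheses of Theorem 1. Fix $q\in(p_u,p_0)$ and $\varepsilon\in(0,q)$ with $q+3\varepsilon\le p_0$. Let $c_0$ be as in (2), and set
$$\theta=\frac{\log(1-\varepsilon)}{\log(1-q)}\in(0,1),\qquad M=\max\Big\{8,\frac{300}{c_0\theta^2}\Big\}.$$
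All constants below depend only on $G$, $q$ and $\varepsilon$.

Let $\omega_0$ have law $\mathbb P_q$. Given integers $r$ and $L$, say that:

* $v$ is *large* if its $\omega_0$-cluster has at least $L$ vertices;
* $y$ is a *hole* if $B_r(y)$ contains no large vertex;
* $z$ is *good* if $B_r(z)$ contains no hole.

**Lemma 5.** *There are integers $r\ge\kappa$, $L$ and $\ell\ge3r$, and events $(D_z)_{z\in V}$, such that with*
$$h=\log b(5\ell),\qquad \eta=\big(\varepsilon/b(2r)\big)^{4r},$$
*the following hold.*

1. *$D_z$ depends only on $\omega_0\cap E(B_\ell(z))$, and $\mathbb P(D_z)\le e^{-Mh}$.*
2. *If $D_z$ fails, every connected set that contains $z$ and is not contained in $B_\ell(z)$ has a good vertex in $B_\ell(z)$.*
3. *$\eta\,\Phi(L)\ge Mh$.*

*Proof.* In each case we take $r$ sufficiently large. The constants $c,C$ do not depend on $r$.

*Polynomial growth.* Let $L=\lceil\exp(r^{1.1})\rceil$, $\ell=2L$ and $j=\lceil\sqrt r\rceil$. Then $h\le Cr^{1.1}$ and $\log(1/\eta)\le Cr\log r$, so (4) gives property 3.

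Let $D_z$ be the event that some $7r$-connected set of $j$ holes, pairwise at distance greater than $2r$, meets $B_r(z)$. Whether $v$ is large is determined inside $B_L(v)$, so $D_z$ is determined inside $B_\ell(z)$. The $r$-balls around such holes contain $jb(r)\ge cr^{5/2}$ vertices in total, none connected to infinity. By (1), (3) and (4),
$$\mathbb P(D_z)\le b(r)\,b(7r)^{2j}\exp(-cr^{5/4})\le e^{-Mh}.$$

Given a set as in property 2, choose points $z=z_1,\dots,z_j$ in it, each at distance exactly $4r+1$ from the set of its predecessors. They all lie in $B_\ell(z)$. If none is good, choosing a hole in each $B_r(z_i)$ shows that $D_z$ occurs.

*Superpolynomial growth.* Let
$$L=\lceil\exp(r^3)\rceil,\qquad L'=Lb(r),\qquad k=\rho(2L'),\qquad \ell=kr^4.$$
Then $\log b(k)\le\log(2L'b(1))\le2r^3$, so $h\le10r^7$. Also $\log(1/\eta)\le Cr^2$. Again (4) gives property 3.

Let $S_i(y)$ be the set of vertices at $\omega_0$-distance at most $i$ from $B_r(y)$. Define
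$$D_z=\{|S_{\ell-2r}(y)|<L'\text{ for some }y\in B_r(z)\}.$$
This event is determined inside $B_\ell(z)$. If it fails, then $z$ itself is good, which gives property 2.

To bound its probability, fix $y$ and write $S_i=S_i(y)$. Define $\gamma>0$ by $(1-q)^{\Delta\gamma}=e^{-c_0/2}$, and let
$$\mathcal E_{i,n}=\{\Phi(|S_{i-1}|)=n,\ |S_i\setminus S_{i-1}|\le\gamma n\}.$$
Breadth-first search determines this event by revealing only the edges touching $S_{i-1}$. On $\mathcal E_{i,n}$, all other edges touching $S_i$ are closed with conditional probability at least $e^{-c_0n/2}$. In that case $\mathcal C_{B_r(y)}=S_i$. Thus (2) gives $\mathbb P(\mathcal E_{i,n})\le e^{-c_0n/2}$.

Only values $n\ge\Phi(b(r))\ge r^8$ can occur. So the probability that some $\mathcal E_{i,n}$ occurs, for some $1\le i\le\ell$ and $y\in B_r(z)$, is at most
$$C\ell\, b(r)e^{-c_0r^8/2}\le Ce^{2h-c_0r^8/2}\le e^{-Mh}.$$
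If none occurs, (4) gives $|S_i|\ge(1+\gamma c_1/k)|S_{i-1}|$ as long as $|S_{i-1}|<L'$. Since $(1+\gamma c_1/k)^{\ell-2r}\ge e^{cr^4}>L'$, the event $D_z$ then fails. ∎

Fix these scales, and put $a=2r$ and $\alpha=\eta/16$. Note that $h\ge1$.

**The coupling.** Take the following independent objects, independent also of $\omega_0$.

* A set $\xi$ containing each *oriented* edge independently with probability $\varepsilon$. Let $\omega_1$ be the union of $\omega_0$ and the edges that have an orientation in $\xi$.
* For each $z\in V$, a set $\zeta_z$ containing each edge of $E(B_a(z))$ independently with probability $\varepsilon/b(a)$.

The union $\omega_1\cup\bigcup_z\zeta_z$ contains edges independently, each with probability at most $q+3\varepsilon\le p_0$. Adding a further independent percolation $\chi$ with suitable edge probabilities, we realise the configuration of Theorem 1 as
$$\omega=\beta\cup\bigcup_{z\in V}\zeta_z,\qquad \beta=\omega_1\cup\chi.$$
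Any given path in $B_a(z)$ of length at most $2a$ lies in $\zeta_z$ with probability at least $\eta$.

## 4. The large vertices fall into few groups

**Lemma 6.** *Let $\Lambda\subset V$ be finite, and take all clusters and connections inside $\Lambda$. Let $v_1,\dots,v_m\in\Lambda$ be distinct. Suppose that for each $i$ there is $i'\ne i$ such that*
$$\mathbb P_q(S\not\leftrightarrow S')\le\delta$$
*for all connected sets $S\ni v_i$ and $S'\ni v_{i'}$ in $\Lambda$ with $L$ vertices each. Then the probability that every $v_i$ has an $\omega_0$-cluster of size at least $L$, while the $v_i$ lie in distinct $\omega_1$-clusters, is at most $\delta^{\theta^2m}$.*

*Proof.* We start with a quantitative form of a standard thinning estimate (compare [DERST, Section 4]). Let $X,Y\subset\Lambda$ be disjoint, and consider any product measure on $E(\Lambda)$. Condition on the edges not touching $Y$. Then $X\not\leftrightarrow Y$ holds exactly when a certain subset of $\partial Y$ is closed. By Jensen's inequality, raising the probability of being closed to the power $\theta$ for each edge of $\partial Y$ changes $\mathbb P(X\not\leftrightarrow Y)$ to at most its $\theta$-th power.

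Apply this to $\mathbb P_q$, first on $\partial Y$ and then on $\partial X$. By monotonicity, if edges of $\partial X\cup\partial Y$ are open with probability $\varepsilon$ and all others with probability $q$, then
$$\mathbb P(X\not\leftrightarrow Y)\le\mathbb P_q(X\not\leftrightarrow Y)^{\theta^2}.\tag{6}$$

Reveal the $\omega_0$-clusters $A_1,\dots,A_m$ of the $v_i$. We may assume that they are distinct and have size at least $L$. For $i=1,\dots,m$ in turn, do the following.

* Using the current sets, put $X=A_i$, $Y=\bigcup_{j\ne i}A_j$ and $W=\Lambda\setminus(X\cup Y)$.
* Reveal $\xi$ on the oriented edges with tail in $X$. Explore the $\omega_0$-clusters, inside $W$, of the vertices of $W$ reached by these edges of $\xi$. Call their union $X'$.
* Reveal $\xi$ on the oriented edges from $X'$ to $Y$. Say that stage $i$ *fails* if no edge of $\xi$ leads from $X\cup X'$ to $Y$.
* Replace $A_i$ by $X\cup X'$.

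At the start of stage $i$, every revealed $\omega_0$-variable belongs to an edge touching $X\cup Y$, and every revealed $\xi$-variable has its tail in $Y$. So $\omega_0$ on $E(W)$, and $\xi$ on edges with tail in $X\cup W$, are still unrevealed.

Consider the percolation that uses $\omega_0$ inside $W$ and uses $\xi$ on the edges $X\to W$, $X\to Y$ and $W\to Y$. Stage $i$ fails exactly when $X\not\leftrightarrow Y$ in this percolation. The sets $X$ and $Y$ contain the original clusters of $v_i$ and $v_{i'}$, so (6) bounds the conditional probability of failure by $\delta^{\theta^2}$.

Each $A_j$ remains connected in $\omega_1$. Hence, if the $v_i$ lie in distinct $\omega_1$-clusters, all $m$ stages fail. ∎

Fix $o\in V$. An *$n$-net* is a $5\ell$-connected set of $n$ vertices, containing $o$, whose points are pairwise at distance greater than $2\ell$.

**Lemma 7.** *There is a constant $R_1$ such that, for each $n\ge8/\alpha$, with probability at least $1-3e^{-n}$ every $n$-net $Z$ has both of these properties.*

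1. *$D_z$ occurs for at most $n/2$ points $z\in Z$.*
2. *Every set $Q\subset B_{3\ell}(Z)$ of large vertices, pairwise at $\omega_1$-distance greater than $R_1$, has $|Q|\le\alpha n$.*

*Proof.* By (1) there are at most $e^{2hn}$ nets. For a fixed net, the events $D_z$ are independent. So property 1 fails for some net with probability at most $e^{2hn}2^ne^{-Mhn/2}\le e^{-n}$.

For property 2, put
$$R_0=5\ell\lceil16/\alpha\rceil+6\ell,\qquad\delta=3e^{-c_0\Phi(L)}.$$
Let $d(v,v')\le R_0$, and let $S\ni v$ and $S'\ni v'$ be connected sets of size $L$. By (3) and uniqueness,
$$\mathbb P_q(S\not\leftrightarrow S')\le2e^{-c_0\Phi(L)}.$$
Up to automorphisms there are finitely many choices of $(v,v',S,S')$. Hence there is $R\ge R_0+L$ such that, for all of them,
$$\mathbb P_q\big(S\not\leftrightarrow S'\text{ inside }B_R(v)\big)\le\delta.\tag{7}$$
Let $R_1\ge4b(3\ell+R)/\alpha$ be an even integer.

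Fix a net $Z$ and let $\Lambda=B_{3\ell+R}(Z)$. Suppose that $Q$ violates property 2. We discard points of $Q$ in two stages.

First discard each point that is connected to another point of $Q$ in $\omega_1\cap E(\Lambda)$. In that graph, the balls of radius $R_1/2$ around these points are disjoint, and each has more than $R_1/2$ vertices. So at most $2|\Lambda|/R_1\le\alpha n/2$ points are discarded.

Next cut a tour of $Z$ into at most $\alpha n/8+1\le\alpha n/4$ blocks, each consisting of at most $\lceil16/\alpha\rceil$ consecutive points. Assign each remaining point of $Q$ to a block within distance $3\ell$. Discard those that are alone in their block.

We are left with $m\ge\alpha n/4$ large vertices of $B_{3\ell}(Z)$, each within distance $R_0$ of another. They lie in distinct clusters of $\omega_1\cap E(\Lambda)$. Since $R\ge L$, their $\omega_0$-clusters inside $\Lambda$ have size at least $L$. By (7), Lemma 6 and a union bound, the probability that such vertices exist is at most
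$$\sum_{m\ge\alpha n/4}\binom{nb(3\ell)}m\delta^{\theta^2m}
\le\sum_{m\ge\eta n/64}\Big(192\,e^{1+h}\eta^{-1}e^{-c_0\theta^2\Phi(L)}\Big)^m.$$
We have $\log(192e^{1+h}/\eta)\le9h/\eta$, while $c_0\theta^2\Phi(L)\ge300h/\eta$ by Lemma 5. So the sum is at most $2e^{-4hn}$. Summing over nets completes the proof. ∎

## 5. The exploration

Put $b_*=b(2\ell)$. Choose an integer $s$ such that
$$s\ge \frac{2b_*}{\alpha},\qquad \frac2s\log(e\Delta s)\le\frac{\eta}{64b_*}.\tag{8}$$
Then choose $m_0$ with $\Phi(m_0)>\Delta s$, and set
$$s'=(1+\Delta m_0)s,\qquad R_2=2R_1+m_0+a+1,\qquad R_3=R_2+s'.$$

Let $A$ be as in Theorem 1. Take $o\in A$ and put $T_0=A\cup B_{m_0}(o)$. Unspecified choices below are made using fixed orderings of the vertices and finite paths. For each good vertex $z$, let $u(z)$ be the first large vertex of $B_r(z)$.

### States

A *state* consists of a finite connected set $T\supset T_0$ and a set of *marked* vertices. Initially $T=T_0$ and nothing is marked. A state determines the following objects.

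* $\widehat T$ is the union of $T$ and all components of $V\setminus T$ with at most $m_0$ vertices. The other components of $V\setminus T$ are *rooms*.
* The *frontier* $F$ is the set of vertices in rooms that are adjacent to $T$.
* The *known graph* $H$ has vertex set $V$ and edge set
$$\big(\beta\cap E(B_{R_2}(T))\big)\cup\bigcup_{z\in\widehat T}\zeta_z.$$
* The *anchors* are the marked vertices and the large vertices of $B_{a+1}(T)$. A vertex is *anchored* if its $H$-component contains an anchor.

Since $\widehat T\subset B_{m_0}(T)$, we have
$$H\subset\omega\cap E(B_{R_2}(T)).\tag{9}$$
As $T$ and the marked set grow, so do $\widehat T$, $H$ and the set of anchors. Adding one frontier vertex to $T$ enlarges $\widehat T$ by at most $1+\Delta m_0$ vertices.

### Steps

A frontier vertex $z$ is *split* if $B_a(z)$ contains two anchored vertices in different $H$-components. It is *pending* if it is split or not good. A state with no pending vertex is *stable*.

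In an unstable state we take a *step*: we add the first pending vertex $z$ to $T$.

If $z$ is split, the step is called a *trial*. Before looking at $\zeta_z$, choose a path in $B_a(z)$ of length at most $2a$ that joins two anchored vertices in different $H$-components. The trial *succeeds* if this path lies in $\zeta_z$. A successful trial merges those components.

**Lemma 8.** *In a stable state, each room $U$ has an associated $H$-component $\mathcal K(U)$ that contains $u(z)$, and every anchored vertex of $B_a(z)$, for all $z\in F\cap U$. If two rooms are at distance at most $a$, their associated components coincide.*

*Proof.* Every $z\in F$ is good and not split. So $u(z)$ is an anchor, and its $H$-component $\mathcal K(z)$ contains every anchored vertex of $B_a(z)$.

Let $z,z'\in F$ with $d(z,z')\le a=2r$, and choose $y$ within distance $r$ of both. Since $z$ is good, $B_r(y)$ contains a large vertex. This vertex is an anchor in $B_a(z)\cap B_a(z')$, so $\mathcal K(z)=\mathcal K(z')$.

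For a room $U$, both $U$ and $V\setminus U$ are connected, and $\partial U$ is finite. By (C), the set $F\cap U$ is $\kappa$-connected. As $\kappa\le a$, the component $\mathcal K(z)$ is the same for all $z\in F\cap U$.

Finally, a path of length at most $a$ between two different rooms contains a frontier vertex of each. ∎

### Marks

In a stable state, call $z\in F$ *loose* if both of the following hold:

* **(L1)** some $\omega$-open self-avoiding path with $s'$ vertices starts at $z$ and avoids $\widehat T$;
* **(L2)** $z$ is not connected to $u(z)$ in $\omega$ inside $B_{R_3}(T)$.

Keep a list of vertices in the order in which they first join the frontier. In a stable state, mark the loose vertex that comes first in this list and continue. If there is no loose vertex, *halt*.

This defines the exploration. Deciding looseness uses variables $\zeta_y$ with $y\notin\widehat T$. We account for this in Section 6.

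**Lemma 9.** *If the exploration halts, any two vertices of $A$ that are connected in $\omega$ are connected in $\omega$ inside $\Lambda=B_{R_3}(T)$.*

*Proof.* Take an open self-avoiding path between them, and consider a maximal subpath outside $\widehat T$. It lies in one room $U$, and its endpoints $z,z'$ lie in $F\cap U$.

If the subpath has fewer than $s'$ vertices, it is contained in $\Lambda$. Otherwise $z$ and $z'$ satisfy (L1). Since they are not loose, they are connected inside $\Lambda$ to $u(z)$ and $u(z')$ respectively. These two vertices are connected inside $\Lambda$ by Lemma 8 and (9). So every such subpath can be replaced by an open path inside $\Lambda$. ∎

**Lemma 10.** *After a vertex is marked, at least $s$ steps are taken before the next stable state.*

*Proof.* Suppose that $z\in F\cap U$ is marked in a stable state with set $T$, and that the next stable state is reached after fewer than $s$ steps (possibly none). Write $T',\widehat T',F',H',\mathcal K'$ for the objects of that state. Then $|\widehat T'\setminus\widehat T|<s'$. So the path $\pi\subset U$ given by (L1) is not contained in $\widehat T'$.

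Let $w$ be the first vertex of $\pi$ within distance $a$ of $V\setminus\widehat T'$. Every earlier vertex $v$ has $B_a(v)\subset\widehat T'$, so every $\omega$-open edge at $v$ belongs to $H'$. Hence $w$ is connected to $z$ in $H'$, and in particular $w$ is anchored.

Moreover, $w$ is within distance $a$ of some $z'\in F'$. If $w\in\widehat T'$, take a nearest vertex outside $\widehat T'$. If $w\notin\widehat T'$, then necessarily $w=z$, and we take $z'=z$. Let $U'$ be the room of $T'$ containing $z'$. By Lemma 8,
$$z\in\mathcal K'(U').$$

Let $U_1$ be the room of $T$ containing $U'$. Since $w\in U$ and $d(w,z')\le a$, Lemma 8 gives $\mathcal K(U_1)=\mathcal K(U)$.

Both $U'$ and its complement have more than $m_0$ vertices, and by (5) one of them is finite. So $|\partial U'|\ge\Phi(m_0)>\Delta s$. Every edge of $\partial U'$ leads to $T'$, and fewer than $\Delta s$ edges touch $T'\setminus T$. Therefore some $z''\in U'$ is adjacent to $T$.

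This vertex is on the frontier in both states, so $u(z'')\in\mathcal K(U_1)\cap\mathcal K'(U')$. As $H\subset H'$, it follows that
$$u(z)\in\mathcal K(U)=\mathcal K(U_1)\subset\mathcal K'(U').$$
Thus $z$ and $u(z)$ are connected in $H'$. By (9) they are connected in $\omega$ inside $B_{R_2}(T')\subset B_{R_3}(T)$. This contradicts (L2). ∎

**Lemma 11.** *Successive marked vertices have strictly increasing positions in the list.*

*Proof.* A vertex that leaves the frontier enters $\widehat T$ and never returns. If (L1) or (L2) fails for a vertex, it fails at all later times, because $T$ and $\widehat T$ grow. A marked vertex $z$ that is still on the frontier at a later stable state is connected to $u(z)$ in $H$ by Lemma 8, so it is not loose.

Hence, once a vertex is marked, neither it nor any earlier entry of the list is loose again. ∎

## 6. Proof of Theorem 1

Let $N$ be an integer with
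$$N\ge\max\{s,\ 8b_*/\alpha,\ 4b_*|T_0|\}.\tag{10}$$
Run the exploration until it halts or has taken $N$ steps. By Lemma 10 it makes at most $N/s+1\le2N/s$ marks, so one of these outcomes occurs.

Let $\mathcal G$ be the event that the conclusions of Lemma 7 hold for all $n\ge N/b_*$. Then $\mathbb P(\mathcal G^c)\le6e^{-N/b_*}$.

**Claim.** *If $\mathcal G$ occurs and the exploration takes $N$ steps, then the number $\nu$ of trials satisfies $\nu\ge N/(4b_*)$, and at most $\eta\nu/2$ trials succeed.*

*Proof.* Let $T$ be the final set. Choose a maximal set $Z\subset T$, containing $o$, whose points are pairwise at distance greater than $2\ell$. Then $T\subset B_{2\ell}(Z)$. Since $T$ is connected, $Z$ is $(4\ell+1)$-connected. So $Z$ is an $n$-net with $n\ge N/b_*$.

By Lemmas 7 and 5, at least $n/2$ of the disjoint balls $B_\ell(z)$, $z\in Z$, contain a good vertex of $T$. At most $|T_0|\le n/4$ of these vertices lie in $T_0$. A good vertex can be added only by a trial. Therefore
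$$\nu\ge n/4\ge N/(4b_*).$$

Let $Q$ be a maximal set of large vertices in $B_{a+1}(T)\subset B_{3\ell}(Z)$ that are pairwise at $\omega_1$-distance greater than $R_1$. By Lemma 7, $|Q|\le\alpha n$.

Partition the anchors of the final state into *groups*. Assign each large anchor to a point of $Q$ within $\omega_1$-distance $R_1$, with one group for each point of $Q$. Make every other marked vertex a group by itself. By (8), the number of groups is at most
$$\alpha n+2N/s\le2\alpha n.$$

At every time, all current anchors in a group lie in one $H$-component. Indeed, any two of them are joined by an $\omega_1$-path of length at most $2R_1$. This path belongs to the current $H$ by the choice of $R_2$.

At a given time, call two groups equivalent if they are equal, or if both have current anchors and these lie in the same $H$-component. The number of equivalence classes never increases, and it decreases at each successful trial. So the number of successes is at most $2\alpha n=\eta n/8\le\eta\nu/2$. ∎

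We now remove the dependence of the marks on unrevealed variables. The list has at most $\Delta(|T_0|+N)\le2\Delta N$ entries. Let $\mathcal J$ be the family of subsets of $\{1,\dots,2\Delta N\}$ of size at most $2N/s$. By (8),
$$|\mathcal J|\le(e\Delta s)^{2N/s}\le e^{\eta N/(64b_*)}.$$

For a fixed $J\in\mathcal J$, define the *$J$-exploration* by changing only the rule for marks. At its $j$-th stable state, it marks the list entry whose position is the $j$-th smallest element of $J$. It halts if there is no such entry. By Lemma 11, the true exploration agrees with the $J$-exploration through its first $N$ steps when $J$ is the set of positions of its marks.

For fixed $J$, every decision of the $J$-exploration depends only on $\omega_0,\xi,\chi$ and the variables $\zeta_y$ with $y$ in the current $\widehat T$. A trial takes place at a vertex $z\notin\widehat T$, so $\zeta_z$ is independent of the past. Each trial therefore succeeds with conditional probability at least $\eta$.

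Extend the sequence of trials by independent Bernoulli($\eta$) variables. By Chernoff's bound, for each integer $k$, the probability of at most $\eta k/2$ successes in the first $k$ trials is at most $e^{-\eta k/8}$. Combining this with the Claim gives
$$\mathbb P(\text{the exploration takes }N\text{ steps})
\le6e^{-N/b_*}+|\mathcal J|\sum_{k\ge N/(4b_*)}e^{-\eta k/8}
\le Ce^{-\eta N/(64b_*)}.$$
None of the constants depends on $A$ or on the probabilities $p_e$.

Finally, $|T_0|\le(1+b(m_0))t$ and $t\ge1$. Take $N=\lceil K_0t\rceil$, with the constant $K_0$ large enough that (10) holds and the last bound is at most $e^{-t}$. With probability at least $1-e^{-t}$, the exploration halts with $|T|\le2N$. By Lemma 9, the connected set $\Lambda=B_{R_3}(T)$ has the required property, and $|\Lambda|\le2b(R_3)N\le Kt$ for a suitable constant $K$. ∎

## 7. Proof of Theorem 3

We use an amenable group that looks virtually free on a sparse sequence of scales. The idea of such limits comes from the lacunary hyperbolic amenable groups of Olshanskii, Osin and Sapir [OOS]. We give a direct construction.

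### The group

We construct groups $\Gamma_k$ generated by an involution $\sigma$ and an element $\tau$. Write $\sigma_i=\tau^i\sigma\tau^{-i}$. Each $\Gamma_k$ will have these properties:

* $F_k=\langle\sigma_0,\dots,\sigma_k\rangle$ is finite, and $\Gamma_k$ is presented on $\sigma,\tau$ by the relations holding among $\sigma_0,\dots,\sigma_k$ in $F_k$;
* $\Gamma_k$ is an HNN extension of $F_k$, hence infinite, virtually free and residually finite;
* $\Gamma_k$ maps onto the lamplighter group $(\mathbb Z/2)\wr\mathbb Z$, with $\sigma,\tau$ sent to the standard generators.

Start with $\Gamma_0=(\mathbb Z/2)*\mathbb Z$. Given $\Gamma_k$, we will specify below an integer $r_k$, with $r_0<r_1<\cdots$.

Choose a homomorphism $\varphi$ from $\Gamma_k$ to a finite group that is injective on the ball of radius $r_k$, and through which the map $\Gamma_k\to(\mathbb Z/2)\wr(\mathbb Z/(k+2))$ factors. Put $F_{k+1}=\varphi\langle\sigma_0,\dots,\sigma_{k+1}\rangle$. Conjugation by $\varphi(\tau)$ is an isomorphism
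$$\varphi\langle\sigma_0,\dots,\sigma_k\rangle\longrightarrow\varphi\langle\sigma_1,\dots,\sigma_{k+1}\rangle.$$
Let $\Gamma_{k+1}$ be the corresponding HNN extension of $F_{k+1}$, with stable letter $\tau$ and $\sigma=\varphi(\sigma_0)$.

The first two properties are immediate. The third holds because $\sigma_0,\dots,\sigma_{k+1}$ form a basis of $(\mathbb Z/2)^{k+2}$ in both the finite and the infinite lamplighter group. The presentations show that $\varphi$ factors through an epimorphism $\Gamma_k\to\Gamma_{k+1}$. This epimorphism is therefore injective on the ball of radius $r_k$.

Let $\Gamma$ be the direct limit. Let $G$ and $G_k$ be the Cayley graphs of $\Gamma$ and $\Gamma_k$ for the generators $\sigma,\tau^{\pm1}$. Their balls of radius $r_k-1$ about the identity are isomorphic, and we identify them.

The normal closure of $\sigma$ in $\Gamma$ is locally finite with quotient $\mathbb Z$, so $\Gamma$ is amenable and $p_u(G)=p_c(G)$. Since $\Gamma$ maps onto the lamplighter group, it has exponential growth. So $p_c(G)<1$ by a theorem of Lyons [LP, Chapter 7].

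### The radii

The graph $G_k$ has more than one end. So there is a vertex set $U_k$, infinite and with infinite complement, whose boundary $\Pi_k=\partial U_k$ is finite. Choose sets $A_k\subset U_k$ and $A_k'\subset U_k^c$, each of size $((k+1)|\Pi_k|)^2$.

Let $\mathcal B_k$ be a ball about the identity, of radius $d_k$, containing $A_k$, $A_k'$ and the endpoints of $\Pi_k$. Put $M_k=|E(\mathcal B_k)|$. Choose $n_k>k$ with $f(n_k)\le e^{-kM_k}$, and then choose $r_k>3d_kn_k$.

A path in $G$ from $A_k$ to $A_k'$ of length at most $2d_kn_k$ stays in the ball of radius $r_k-1$. It must therefore use an edge of $\Pi_k$.

### The lower bound

Fix $p\in(p_c(G),1)$ and let $\lambda=\min(p,1-p)$. Let $\mathcal E_k$ be the event that $\Pi_k$ is closed and that both $A_k$ and $A_k'$ are connected to infinity. By (3) and (4) applied to $G$, there is $c>0$ such that, for large $k$,
$$\mathbb P_p(\mathcal E_k)\ge(1-p)^{|\Pi_k|}-2e^{-c(k+1)|\Pi_k|}\ge\tfrac12\lambda^{M_k}.$$
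By uniqueness, almost surely on $\mathcal E_k$ there are $u\in A_k$ and $v\in A_k'$ with
$$2d_kn_k<d_\omega(u,v)<\infty.$$

Open, one at a time, the edges of a path from $u$ to $v$ in $\mathcal B_k$ of length at most $2d_k$. The chemical distance ends at most $2d_k$, so opening some edge $xy$ lowers it by at least $n_k$. The new shortest path uses $xy$. Hence, just before $xy$ is opened, $x$ and $y$ both lie in the common cluster of $u$ and $v$, and their chemical distance is at least $n_k$.

Thus almost every configuration in $\mathcal E_k$ can be changed inside $\mathcal B_k$ so that some edge $xy$ of $\mathcal B_k$ satisfies $n_k\le d_\omega(x,y)<\infty$. Each configuration of $E(\mathcal B_k)$ has probability at least $\lambda^{M_k}$. So, for some edge $xy$,
$$\frac{\mathbb P_p(n_k\le d_\omega(x,y)<\infty)}{f(n_k)}\ge\frac{\lambda^{2M_k}e^{kM_k}}{2M_k}.$$
The right side tends to infinity with $k$. There are only two $\Gamma$-orbits of edges, so one fixed edge works for infinitely many $k$. ∎

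**Remark.** Take the graph $G$ above with $f(n)=1/n$. By Corollary 2 and Lemma 4, it is not coarsely simply connected. Neither is $G\square\mathbb Z$, as one sees by projecting cycles to $G$. However, $G\square\mathbb Z$ is amenable, contains $\mathbb Z^2$, and satisfies (C). So it has $p_u=p_c\le1/2$, and (AP) holds on it for every $p>p_c$. Hence (AP) does not characterise coarse simple connectedness.
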